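\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\def\U{{\cal U}_h(sl(2))}
\def\C{{\cal C}}
\def\De{\Delta}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\al{\alpha}
\def\pa{\partial}
\def\bm{{\bf m}}
\def\bn{{\bf n}}
\def\bk{{\bf k}}
\begin{document}
\begin{center}
{\Large\bf Product formulas for the Clebsch-Gordan coefficients}\\[2mm]
{\Large\bf of the Jordanian quantum algebra ${\cal U}_h(sl(2))$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\begin{abstract}
The Clebsch-Gordan problem for $\U$ is solved in product form, for any
number $N$ of finite dimensional irreducible representations. Van der
Jeugt expressed the coefficients for $N=2$ as sums over $su(2)$
coefficients. We extend his formula to all $N$ and then sum it against
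Krawtchouk polynomials. For a basis of couplings labelled by noncrossing
diagrams, the result is an explicit product of linear factors. When
$h\neq0$, no other coupling factorises in this way. For $N=2$ the product
consists of three Pochhammer symbols, and it yields bases in which the
Clebsch-Gordan coefficients contain no summation at all.
\end{abstract}

\section{Introduction}

The Jordanian quantum algebra $\U$ was defined by Ohn~\cite{Ohn} as the
dual of the quantum group $SL_h(2)$~\cite{Zakrzewski}. A nonlinear change of
generators, due to Abdesselam, Chakrabarti and Chakrabarti~\cite{ACC},
identifies its finite dimensional representations with those of $sl(2)$.
The deformation then shows itself only in tensor products.
Aizawa~\cite{Aizawa} decomposed the product of two representations, and Van
der Jeugt~\cite[Theorem~7]{VdJ} found all its Clebsch-Gordan coefficients.
His formula is a sum of $su(2)$ coefficients, themselves hypergeometric
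sums, multiplied by the entries of an explicit triangular matrix.

Skew-orthogonality relations for these coefficients were given
in~\cite{VdJ2}. The triangular matrix represents a Drinfeld twist. Twists
for the various nonlinear maps were compared in~\cite{ACCS}, where the one
relevant here is reached through a series in $h$. For the simpler twist
used in~\cite{KS}, Aizawa~\cite{Aizawa2} again wrote the coupled vectors as
sums over $su(2)$ coefficients, and showed that the Racah coefficients are
undeformed. Derkachov, Karakhanyan and Kirschner~\cite{DKK} realised $\U$
by difference operators on polynomials, and gave a product expression for
the extremal vectors of a two-fold tensor product. That is the closest
precedent for what follows. Recent work on deformed states of $N$
qubits~\cite{BRS,MRS} takes the formula of~\cite{VdJ} as its starting point
and applies it repeatedly.

In this paper we treat all coupled vectors, in a tensor product of any
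length, and show that the summation can be carried out. The main result is
Theorem~\ref{main}. Its first part extends the theorem of~\cite{VdJ} from
two factors to $N$. Its second part states that, for a basis of couplings
labelled by noncrossing diagrams, the generating polynomial of the
coefficients is an explicit product of linear factors. This determines the
deformed coefficients without any use of the classical ones. Its third part
shows that the list of factorising couplings is complete. To our knowledge
the last two statements are new, and so is the resulting formula for $N=2$
(Corollary~\ref{two}).

Several ideas are borrowed. For $sl(2)$ the generating polynomials are the
bracket monomials of classical invariant theory, and the noncrossing ones
form the basis of Rumer, Teller and Weyl~\cite{RTW,KR}. For the standard
$q$-deformation, noncrossing diagrams describe the dual canonical
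basis~\cite{FK}, and a factorised three-point kernel occurs in~\cite{PT}.
Our construction is a version of the fusion procedure~\cite{KRS}. The
completeness statement fails at $h=0$, where every bracket monomial
factorises.

Section~2 fixes the notation, and Section~3 describes the representations
by polynomials. In Section~4 we construct an auxiliary basis for a product
of $N$ representations. The factorised invariants are found and classified
in Section~5, and the Clebsch-Gordan coefficients follow in Section~6.
Section~7 contains examples. Two lemmas on special functions are proved in
the Appendix.

\section{Definition and relation to $sl(2)$}

Let $h$ be a nonzero complex number. The algebra $\U$ has generators $X$,
$Y$, $H$ with
\begin{equation}
[H,X]=\frac2h\sinh hX,\quad [H,Y]=-Y\cosh hX-(\cosh hX)Y,\quad [X,Y]=H.
\end{equation}
Put $T=e^{hX}$. The counit vanishes on the generators, and the
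comultiplication is
\begin{equation}
\begin{gathered}
\De(X)=X\otimes1+1\otimes X,\qquad \De(Y)=Y\otimes T+T^{-1}\otimes Y,\\
\De(H)=H\otimes T+T^{-1}\otimes H.
\end{gathered}
\label{cop}
\end{equation}
By~\cite{ACC}, the elements
\begin{equation}
Z_+=\frac2h\tanh\frac{hX}2,\qquad
Z_-=\Bigl(\cosh\frac{hX}2\Bigr)Y\Bigl(\cosh\frac{hX}2\Bigr)
\end{equation}
satisfy $[H,Z_\pm]=\pm2Z_\pm$ and $[Z_+,Z_-]=H$, and this change of
generators is invertible. We write
\begin{equation}
z=\frac h2Z_+,\qquad\hbox{so that}\qquad T=\frac{1+z}{1-z},\qquad [H,z]=2z.
\end{equation}

Unless stated otherwise, a module is a finite dimensional $\U$-module on
which $X$ is nilpotent. This is the same thing as a finite dimensional
$sl(2)$-module. A tensor product of modules carries two actions: the
Jordanian one, denoted by $\De$, and the classical one, denoted by $\De_0$,
in which $H$ and $Z_\pm$ are primitive. We use these symbols for any number
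of factors. The words ``invariant'' and ``intertwiner'' refer to $\De$
unless they are preceded by ``classical''.

As in~\cite{VdJ}, the irreducible module $V^{(j)}$ has a standard basis
$e^j_m$ ($m=-j,\ldots,j$) and a rescaled basis $v^j_m=\al_{j,m}e^j_m$, where
$\al_{j,m}=\sqrt{(j+m)!/(j-m)!}$. The action is
\begin{equation}
Hv^j_m=2m\,v^j_m,\quad Z_+v^j_m=v^j_{m+1},\quad
Z_-v^j_m=(j+m)(j-m+1)\,v^j_{m-1},
\label{act}
\end{equation}
with $v^j_{j+1}=0$. The following standard fact spares us all computations
with $Y$ and $Z_-$.

\begin{lemm}\label{borel}
A vector in a module that is annihilated by $H$ and $Z_+$ is invariant. A
linear map between modules that commutes with $H$ and $Z_+$ is an
intertwiner. In both statements $Z_+$ may be replaced by $X$.
\end{lemm}

Indeed, a highest weight vector of weight zero in a finite dimensional
$sl(2)$-module spans a trivial submodule. Applied to the $sl(2)$-module of
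linear maps, this gives the second statement. Finally, each of $X$ and
$Z_+$ is a power series without constant term in the other.

\section{Representations of $\U$ by polynomials}

Write $\pa=d/dx$, and define Krawtchouk polynomials $p^j_m$ by
\begin{equation}
K(x,u)=\Bigl(1+\frac{hu}2\Bigr)^{j+x/h}\Bigl(1-\frac{hu}2\Bigr)^{j-x/h}
=\sum_{k\geq0}p^j_{j-k}(x)\,u^k .
\label{K}
\end{equation}
Since $\log K=j\log(1-h^2u^2/4)+(2x/h)\,{\rm artanh}(hu/2)$, we have
\begin{equation}
p^j_{j-k}(x)=\frac{x^k}{k!}+(\hbox{terms of degree at most }k-2),
\label{lead}
\end{equation}
and the lower terms disappear at $h=0$.

\begin{lemm}\label{kraw}
For $m=-j,\ldots,j$, and with $p^j_{j+1}=0$,
\begin{gather*}
\frac2h\tanh\Bigl(\frac{h\pa}2\Bigr)p^j_m=p^j_{m+1},\qquad
\Bigl[\cosh^{2j}\Bigl(\frac{h\pa}2\Bigr)p^j_m\Bigr](0)=\delta_{m,j},\\
\Bigl(j-\frac xh\Bigr)p^j_m(x+h)+\Bigl(j+\frac xh\Bigr)p^j_m(x-h)
=2m\,p^j_m(x).
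\end{gather*}
\end{lemm}

We identify $V^{(j)}$ with the space of polynomials of degree at most $2j$,
by putting
\begin{equation}
v^j_m=p^j_m(x),\qquad e^j_m=q^j_m(x):=p^j_m(x)/\al_{j,m}.
\end{equation}
By Lemma~\ref{kraw} the action becomes
\begin{equation}
\begin{gathered}
Xf=f',\qquad (Tf)(x)=f(x+h),\\
(Hf)(x)=\Bigl(j-\frac xh\Bigr)f(x+h)+\Bigl(j+\frac xh\Bigr)f(x-h).
\end{gathered}
\label{model}
\end{equation}
This is the realisation of~\cite{DKK}, conjugated by a power of
$\cosh(h\pa/2)$.

By the same lemma, the coefficient of $p^j_m$ in $f\in V^{(j)}$ is the value
at $0$ of $\cosh^{2j}(h\pa/2)Z_+^{j-m}f$. Hence $f=\sum_mL^j_m(f)\,q^j_m$,
where
\begin{equation}
L^j_m(f)=\al_{j,m}\Bigl(\frac2h\Bigr)^{j-m}
\Bigl[\sinh^{j-m}\Bigl(\frac{h\pa}2\Bigr)
\cosh^{j+m}\Bigl(\frac{h\pa}2\Bigr)f\Bigr](0).
\label{L}
\end{equation}
The functional $L^j_m$ is a combination of the values $f(hr)$,
$r=-j,\ldots,j$.

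\section{Tensor product of $N$ representations}

Let $W=V^{(j_1)}\otimes\cdots\otimes V^{(j_N)}$ and $J=j_1+\cdots+j_N$. A
subscript $a$ on an operator indicates the factor on which it acts. For
$\bm=(m_1,\ldots,m_N)$ put
$v_\bm=v^{j_1}_{m_1}\otimes\cdots\otimes v^{j_N}_{m_N}$, and define $e_\bm$
likewise. We write $|\bm|$, $m_{<a}$ and $m_{>a}$ for the sums of the $m_b$
over all $b$, over $b<a$ and over $b>a$. From~(\ref{cop}),
\begin{equation}
\De(H)=\sum_aT_1^{-1}\cdots T_{a-1}^{-1}\,H_a\,T_{a+1}\cdots T_N .
\label{DH}
\end{equation}

Following~\cite{Aizawa,VdJ}, we look for an auxiliary basis on which the
Jordanian action takes the classical form. Put
\begin{equation}
P=\prod_a(1+z_a),\qquad Q=\prod_a(1-z_a),\qquad D=\tfrac12(P+Q),
\end{equation}
and define a linear map $F:W\to W$ by
\begin{equation}
Fv_\bm=\phi_\bm v_\bm,\qquad
\phi_\bm=D^{-2|\bm|}\prod_{a=1}^N(1+z_a)^{2m_{>a}}(1-z_a)^{2m_{<a}}.
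\label{F}
\end{equation}
The $z_a$ are commuting nilpotent operators and $\phi_\bm$ has constant
term~$1$, so $F$ is well defined and invertible. For two factors we need
the following identities.

\begin{lemm}\label{phi}
The series
$\phi_{\mu,\nu}=(1+s)^{2\nu}(1-t)^{2\mu}(1+st)^{-2\mu-2\nu}$ satisfy
\begin{gather*}
\frac{1+t}{1-t}\,(s\pa_s+\mu)\phi_{\mu,\nu}
+\frac{1-s}{1+s}\,(t\pa_t+\nu)\phi_{\mu,\nu}=(\mu+\nu)\phi_{\mu,\nu},\\
s\,\phi_{\mu+1,\nu}+t\,\phi_{\mu,\nu+1}=\frac{s+t}{1+st}\,\phi_{\mu,\nu}.
\end{gather*}
\end{lemm}

\begin{prop}\label{twist}
For $g=H,Z_+,Z_-$ one has $\De(g)F=F\De_0(g)$.
\end{prop}

For the proof, take first two arbitrary modules $W'$ and $W''$. Put
$s=z\otimes1$ and $t=1\otimes z$. For vectors $v'$, $v''$ with
$H$-eigenvalues $2\mu$, $2\nu$, define
$F^{(2)}(v'\otimes v'')=\phi_{\mu,\nu}(s,t)\,v'\otimes v''$. Because
$[H,z]=2z$, the first identity of Lemma~\ref{phi} says that
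$\De(H)F^{(2)}=F^{(2)}\De_0(H)$. From $\De(T)=T\otimes T$ we get
$\De(z)=(s+t)/(1+st)$, so the second identity says the same for $Z_+$.
Lemma~\ref{borel} gives the relation for $Z_-$.

We now use induction on $N$; for $N=1$ we have $F=1$. Write
$W=W'\otimes W''$, where $W'$ consists of the first $k$ factors,
$0<k<N$. Give both parts their Jordanian action, and mark the objects
belonging to them by primes. On $W'$ the element $T$ acts as $P'/Q'$, so $z$
acts as $s=(P'-Q')/(P'+Q')$, and similarly on $W''$. Therefore
\[
1+s=\frac{P'}{D'},\qquad 1-t=\frac{Q''}{D''},\qquad 1+st=\frac D{D'D''}.
\]
By induction $F'v_{\bm'}$ and $F''v_{\bm''}$ have $H$-eigenvalues
$2\mu=2|\bm'|$ and $2\nu=2|\bm''|$. On their tensor product, $F^{(2)}$ is
multiplication by
\[
(P')^{2\nu}(Q'')^{2\mu}(D')^{2\mu}(D'')^{2\nu}D^{-2\mu-2\nu}
=\phi_\bm/(\phi_{\bm'}\phi_{\bm''}).
\]
Thus
\begin{equation}
F=F^{(2)}\,(F'\otimes F'').
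\label{split}
\end{equation}
The factor $F'\otimes F''$ carries the classical action on $W$ to the
classical tensor product of the Jordanian modules $W'$ and $W''$. The
factor $F^{(2)}$ carries this to the Jordanian action on $W$, which proves
Proposition~\ref{twist}.

\medskip

The proposition also holds for arbitrary complex $j_a$, when~(\ref{act}) is
used to define an infinite dimensional module with basis $v^j_{j-k}$,
$k\geq0$. Indeed, for fixed values of the integers $j_a-m_a$ it amounts to
finitely many polynomial identities in $j_1,\ldots,j_N$, and these hold for
all large half-integers.

From now on we regard $W$ as the space of polynomials in $x_1,\ldots,x_N$
of degree at most $2j_a$ in $x_a$. For $v\in W$, let $v^0$ be the polynomial
obtained by using the identification of Section~3 at $h=0$, that is, by
replacing $v^j_m$ with $x^{j-m}/(j-m)!$. On the polynomials $v^0$ the
classical generators act by
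\begin{equation}
H_a=2(j_a-x_a\pa_a),\qquad Z_{+,a}=\pa_a,\qquad
Z_{-,a}=2j_ax_a-x_a^2\pa_a .
\label{class}
\end{equation}
The homogeneous part of highest total degree of a polynomial will be called
its top part. If $v$ is an eigenvector of $\De_0(H)$, then by~(\ref{lead})
and~(\ref{F}) the top part of $Fv$ is $v^0$.

\begin{lemm}\label{top}
An eigenvector of $\De(H)$ with eigenvalue $2M$ has total degree $J-M$, and
it is determined by its top part.
\end{lemm}

To see this, note that $v_\bm$ has total degree $J-|\bm|$. By~(\ref{DH}),
$\De(H)v_\bm$ equals $2|\bm|v_\bm$ plus terms of lower degree. So the
eigenvalue and the degree determine each other. The difference of two
eigenvectors with the same top part has the same eigenvalue and a lower
degree, and must vanish.

For $N=2$, the auxiliary vector $w^{j_1,j_2}_{m_1,m_2}$ of~\cite{VdJ} is an
eigenvector of $\De(H)$ by~\cite[Proposition~3]{VdJ}, and its top part is
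that of $v_\bm$. It therefore coincides with $Fv_\bm$. In particular, our
normalisation of coupled vectors will agree with the one used there.

\section{Invariants in product form}

A {\em diagram} $\Ga$ for $(j_1,\ldots,j_N)$ is a family of nonnegative
integers $\ga_{ab}=\ga_{ba}$ ($a\neq b$) with $\sum_{b\neq a}\ga_{ab}=2j_a$
for all $a$. It is {\em noncrossing} if $\ga_{ab}\ga_{cd}=0$ whenever
$a<c<b<d$. The bracket monomial
\begin{equation}
B_\Ga=\prod_{a<b}(x_b-x_a)^{\ga_{ab}}
\end{equation}
is invariant under the classical action~(\ref{class}). We use the following
theorem~\cite{RTW,KR}: {\em the $B_\Ga$ with $\Ga$ noncrossing form a basis
of the classical invariants.}

In terms of the Pochhammer symbol $(a)_k=a(a+1)\cdots(a+k-1)$, put
\begin{equation}
\langle y\rangle_k=y(y+2h)\cdots(y+2(k-1)h)=(2h)^k\Bigl(\frac y{2h}\Bigr)_k .
\end{equation}
For a noncrossing diagram define
\begin{equation}
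\Psi_\Ga=\prod_{a<b}
\bigl\langle x_b-x_a+h(\iota_{ab}-j_a-j_b)\bigr\rangle_{\ga_{ab}},\qquad
\iota_{ab}=\sum_{a<c<b}(\ga_{ac}+\ga_{cb}).
\label{Psi}
\end{equation}
Our aim is to show that these are exactly the invariants that factorise.
The key observation is that two neighbouring factors can be fused by a
substitution.

\begin{prop}\label{fusion}
The map $f(x_1,x_2)\mapsto f(x-hj_2,\,x+hj_1)$ is an intertwiner from
$V^{(j_1)}\otimes V^{(j_2)}$ to $V^{(j_1+j_2)}$.
\end{prop}

The map clearly takes $\pa_1+\pa_2$ to $\pa$. From~(\ref{cop})
and~(\ref{model}),
\begin{align}
\De(H)f={}&\Bigl(j_1-\frac{x_1}h\Bigr)f(x_1+h,x_2+h)
+\Bigl(j_2+\frac{x_2}h\Bigr)f(x_1-h,x_2-h)\nonumber\\
&+\Bigl(j_1+j_2-\frac{x_2-x_1}h\Bigr)f(x_1-h,x_2+h).
\label{three}
\end{align}
Under the substitution the last coefficient vanishes, and the first two
become $j_1+j_2-x/h$ and $j_1+j_2+x/h$. This is the action~(\ref{model}) for
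spin $j_1+j_2$, and Lemma~\ref{borel} completes the proof.

By induction on $2j$, it follows that the substitution
\begin{equation}
\xi_i=x+h\bigl(i-j-\tfrac12\bigr),\qquad i=1,\ldots,2j,
\label{string}
\end{equation}
is an intertwiner from $(V^{(1/2)})^{\otimes2j}$, with variables $\xi_i$, to
$V^{(j)}$.

\begin{prop}\label{exist}
The polynomials $\Psi_\Ga$, with $\Ga$ noncrossing, form a basis of the
invariants in $W$.
\end{prop}

Suppose first that all spins equal $1/2$. The polynomial $\xi_2-\xi_1-h$ is
annihilated by $\De(X)$, and by $\De(H)$ in view of~(\ref{three}). So it is
an invariant of $V^{(1/2)}\otimes V^{(1/2)}$. Inserting this invariant
between two neighbouring factors of a tensor product, or at one of its
ends, is an intertwiner, because $V^{(0)}$ is the unit for $\otimes$. Every
noncrossing perfect matching of points on a line is built up by such
insertions. For each such matching, therefore,
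\begin{equation}
\prod_{{\rm arcs}\ (i,k),\ i<k}(\xi_k-\xi_i-h)
\label{arcs}
\end{equation}
is invariant.

For general spins, replace each point $a$ by a cluster of $2j_a$
consecutive points, and join clusters $a$ and $b$ by $\ga_{ab}$ nested arcs.
Within cluster $a$, order the endpoints from left to right according to the
cluster at their other end:
\[
a-1,\ a-2,\ \ldots,\ 1,\ N,\ N-1,\ \ldots,\ a+1 .
\]
With this order, two arcs that meet a common cluster do not cross. Two arcs
that meet four different clusters do not cross because $\Ga$ is
noncrossing. Now apply the substitution~(\ref{string}) in every cluster. It
turns~(\ref{arcs}) into an invariant of $W$, which we compute.

Fix $a<b$, and put $\rho=\sum_{a<c<b}\ga_{ac}$ and
$\sigma=\sum_{a<c<b}\ga_{cb}$. Number the arcs from $a$ to $b$ by
$i=0,\ldots,\ga_{ab}-1$, starting with the innermost. Arc $i$ joins point
$2j_a-\rho-i$ of cluster $a$ to point $\sigma+i+1$ of cluster $b$. Its
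factor in~(\ref{arcs}) becomes
\begin{multline*}
\bigl[x_b+h(\sigma+i+\tfrac12-j_b)\bigr]
-\bigl[x_a+h(j_a-\rho-i-\tfrac12)\bigr]-h\\
=x_b-x_a+h(\iota_{ab}-j_a-j_b+2i).
\end{multline*}
The product of all these factors is $\Psi_\Ga$, which is thus invariant.

The top part of $\Psi_\Ga$ is $B_\Ga$. By Proposition~\ref{twist} and
Lemma~\ref{top}, $\Psi_\Ga=Fv$, where $v$ is the classical invariant with
$v^0=B_\Ga$. Since $F$ maps the classical invariants bijectively onto the
invariants, the $\Psi_\Ga$ form a basis. This proves
Proposition~\ref{exist}.

\begin{prop}\label{unique}
If a nonzero invariant in $W$ is a product of polynomials of degree one,
then it is a constant multiple of $\Psi_\Ga$ for a noncrossing diagram
$\Ga$.
\end{prop}

Let $\Psi=Fv$ be such an invariant, and let $\Psi_0$ and $\Psi_1$ be its
homogeneous parts of degrees $J$ and $J-1$. Then $\Psi_0=v^0$ is a classical
invariant and a product of linear forms. We first show that it is a
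multiple of a bracket monomial.

Let $\ell=\sum_ac_ax_a$ be a factor of $\Psi_0$. If $\vartheta$ is a
derivation such that $\Psi_0$ divides $\vartheta\Psi_0$, then a comparison
of the multiplicities of $\ell$ shows that $\ell$ divides $\vartheta\ell$.
By~(\ref{class}) this applies to $\sum_a\pa_a$ and to $\sum_ax_a^2\pa_a$.
The first gives $\sum_ac_a=0$. The second shows that the quadratic form
$\sum_ac_ax_a^2$ is divisible by $\ell$, so that its rank is at most two.
Hence $\ell$ is proportional to a difference $x_b-x_a$. After rescaling,
$\Psi_0=\prod_{a<b}(x_b-x_a)^{\ga_{ab}}$. The equation $\De_0(Z_-)v=0$ now
reads $\sum_{a<b}\ga_{ab}(x_a+x_b)=\sum_a2j_ax_a$, so the $\ga_{ab}$ form a
diagram $\Ga$.

It remains to exclude crossings, for then $\Psi=\Psi_\Ga$ by
Lemma~\ref{top}. We compute $\Psi_1/\Psi_0$ in two ways. As $\Psi$ is a
product of factors $x_b-x_a+{\rm const}$, this quotient is a linear
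combination of the fractions $1/(x_b-x_a)$. On the other hand,
\[
\phi_\bm=1+2\sum_a(m_{>a}-m_{<a})z_a+(\hbox{terms of order at least two}).
\]
Together with~(\ref{lead}) and~(\ref{class}), this gives
\[
\Psi_1=h\sum_{i<k}\bigl(j_k\pa_i-j_i\pa_k+(x_i-x_k)\pa_i\pa_k\bigr)\Psi_0 .
\]
In terms of $\lambda_i=\pa_i\log\Psi_0=\sum_{k\neq i}\ga_{ik}/(x_i-x_k)$ we
obtain
\begin{equation}
\frac{\Psi_1}{\Psi_0}=h\sum_{i<k}\Bigl(j_k\lambda_i-j_i\lambda_k
+\frac{\ga_{ik}}{x_i-x_k}+(x_i-x_k)\lambda_i\lambda_k\Bigr).
\label{ratio}
\end{equation}

Let $a<c<b<d$. Multiply $\Psi_1/\Psi_0$ by $(x_b-x_a)(x_d-x_c)$, and
evaluate the result at a generic point of the subspace $x_a=x_b$, $x_c=x_d$.
No other difference of variables vanishes there. A linear combination of
simple fractions gives zero. In~(\ref{ratio}), the terms
$(x_a-x_b)\lambda_a\lambda_b$ and $(x_c-x_d)\lambda_c\lambda_d$ also give
zero, since each has only a simple pole along one of the two hyperplanes.
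The only contributions come from the last term with $(i,k)$ equal to
$(a,c)$, $(a,d)$, $(c,b)$ or $(b,d)$. They add up to
\begin{multline*}
h\,\ga_{ab}\ga_{cd}\bigl[(x_a-x_c)-(x_a-x_d)-(x_c-x_b)+(x_b-x_d)\bigr]\\
=2h\,\ga_{ab}\ga_{cd}\,(x_b-x_c).
\end{multline*}
Since $h\neq0$, we conclude that $\ga_{ab}\ga_{cd}=0$. This proves
Proposition~\ref{unique}.

\section{Clebsch-Gordan coefficients for $\U$}

By a {\em coupling} we mean a classical intertwiner $\tau:V^{(j)}\to W$. We
write $\tau e^j_m=\sum_{|\bm|=m}C^\tau_{\bm,m}e_\bm$. By
Proposition~\ref{twist}, $F\tau$ is an intertwiner for $\U$, and every
intertwiner $V^{(j)}\to W$ has this form for a unique $\tau$. The coupled
vectors and the Clebsch-Gordan coefficients of $\U$ are given by
\begin{equation}
e^\tau_m=F\tau e^j_m=\sum_\bn\C^\tau_{\bn,m}(h)\,e_\bn .
\label{cg}
\end{equation}
For $N=2$ and the usual $su(2)$ coupling, these are the coefficients
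$\C^{j_1,j_2,j}_{n_1,n_2,m}(h)$ of~\cite{VdJ}. Suppose more generally that
$\tau$ is composed of two-fold couplings along some bracketing of $W$. Since
$F^{(2)}$ commutes with tensor products of intertwiners, (\ref{split}) shows
that $e^\tau_m$ is the vector obtained by applying the formula
of~\cite{VdJ} at every bracket.

We collect the coefficients in the generating polynomial
\begin{equation}
\Phi^\tau(x_1,\ldots,x_N,y)=\sum_{\bn,m}(-1)^{j-m}\,\C^\tau_{\bn,m}(h)\,
q^{j_1}_{n_1}(x_1)\cdots q^{j_N}_{n_N}(x_N)\,q^j_{-m}(y).
\label{Phi}
\end{equation}
Let $\Phi^\tau_0$ be the same expression at $h=0$; it is the top part of
$\Phi^\tau$. The vector $\omega=\sum_m(-1)^{j-m}e^j_m\otimes e^j_{-m}$ is a
classical invariant, and $\Phi^\tau_0=((\tau\otimes1)\omega)^0$. By the
self-duality of $V^{(j)}$, the map $\tau\mapsto\Phi^\tau_0$ is a bijection
from the couplings to the classical invariants of $W\otimes V^{(j)}$. So
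each diagram $\Ga$ for $(j_1,\ldots,j_N,j)$ defines a coupling, also denoted
by $\Ga$, through
\[
\Phi^\Ga_0=B_\Ga(x_1,\ldots,x_N,y).
\]
The noncrossing diagrams give a basis of the space of couplings.

To pass to $\U$, observe that $(H\otimes1)\omega=-(1\otimes H)\omega$. As
$X$ is an odd series in $Z_+$, we also have
$(X\otimes1)\omega=-(1\otimes X)\omega$, and hence
$(T^{-1}\otimes1)\omega=(1\otimes T)\omega$. It follows that $\De(X)$
annihilates $(1\otimes T^{-1})\omega$, and that
\[
\De(H)(1\otimes T^{-1})\omega
=(H\otimes1)\omega+(1\otimes HT^{-1})(1\otimes T)\omega=0.
\]
By Lemma~\ref{borel} the vector $(1\otimes T^{-1})\omega$ is invariant. Its
image under the intertwiner $F\tau\otimes1$ is
\[
\Phi^\tau(x_1,\ldots,x_N,x_{N+1}-h).
\]
This polynomial is therefore an invariant of $W\otimes V^{(j)}$, with top
part $\Phi^\tau_0$. We apply Lemma~\ref{top} and Propositions~\ref{exist}
and~\ref{unique} to it, with $N+1$ factors. This proves parts (b) and (c) of
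the following theorem. Part (a) is the combination of~(\ref{F})
and~(\ref{cg}).

\begin{theo}\label{main}
Let $h\neq0$ and $N\geq1$, and let $j_1,\ldots,j_N$ be arbitrary spins.
\begin{itemize}
\item[{\rm(a)}] For every coupling $\tau$,
\begin{equation}
\C^\tau_{\bn,m}(h)=\Bigl(\frac h2\Bigr)^{|\bn|-m}
\sum_{|\bm|=m}C^\tau_{\bm,m}\;[z^{\bn-\bm}]\phi_\bm\;
\prod_{a=1}^N\frac{\al_{j_a,n_a}}{\al_{j_a,m_a}},
\label{sum}
\end{equation}
where $[z^\bk]\phi_\bm$ is the coefficient of
$z_1^{k_1}\cdots z_N^{k_N}$ in the series~{\rm(\ref{F})}.

\item[{\rm(b)}] Let $\Ga$ run through the noncrossing diagrams for
$(j_1,\ldots,j_N,j)$, for all $j$. The coupled vectors $e^\Ga_m$ form a
basis of $W$. With $j_{N+1}=j$ and $x_{N+1}=y+h$, their generating
polynomials are
\begin{equation}
\Phi^\Ga=\prod_{1\leq a<b\leq N+1}\ \prod_{i=0}^{\ga_{ab}-1}
\bigl(x_b-x_a+h(\iota_{ab}-j_a-j_b+2i)\bigr),
\label{product}
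\end{equation}
where $\iota_{ab}=\sum_{a<c<b}(\ga_{ac}+\ga_{cb})$. The individual
coefficients are
\begin{equation}
\C^\Ga_{\bn,m}(h)=(-1)^{j-m}
\bigl(L^{j_1}_{n_1}\otimes\cdots\otimes L^{j_N}_{n_N}\otimes L^j_{-m}\bigr)
\Phi^\Ga ,
\label{extract}
\end{equation}
with the functionals~{\rm(\ref{L})} acting on $x_1,\ldots,x_N,y$.

\item[{\rm(c)}] If $\tau\neq0$ and $\Phi^\tau$ is a product of polynomials
of degree one, then $\tau$ is a constant multiple of one of the couplings
in~{\rm(b)}.
\end{itemize}
\end{theo}

For $N=2$, part (a) is Theorem~7 of~\cite{VdJ}. For an arbitrary coupling,
$\Phi^\tau$ is a linear combination of the products~(\ref{product}), with
the same coefficients as in the classical expansion of $\Phi^\tau_0$.

When $N=2$ and $|j_1-j_2|\leq j\leq j_1+j_2$ in integer steps, there is
exactly one diagram. It has
\[
\ga_{12}=j_1+j_2-j,\qquad \ga_{23}=j_2+j-j_1,\qquad \ga_{13}=j_1+j-j_2,
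\]
and $\iota_{12}=\iota_{23}=0$, $\iota_{13}=2j_2$. The usual coupling thus has
$\Phi_0=c\,B_\Ga$ for some constant $c$. To find it we compare the
coefficients of $x_2^{\ga_{12}}y^{2j}$, using the known
value~\cite{Edmonds}
\[
C^{j_1,j_2,j}_{j_1,j-j_1,j}
=\left(\frac{(2j_1)!\,(2j+1)!}{(j_1+j_2+j+1)!\,\ga_{13}!}\right)^{1/2}.
\]
This gives $c=C^{j_1,j_2,j}_{j_1,j-j_1,j}
\bigl((2j_1)!\,(2j)!\,\ga_{12}!\,\ga_{23}!\bigr)^{-1/2}$, and we arrive at

\begin{coro}\label{two}
The Clebsch-Gordan coefficients of $\U$ for
$V^{(j_1)}\otimes V^{(j_2)}$ satisfy, and are determined by,
\begin{align}
&\sum_{n_1,n_2,m}(-1)^{j-m}\,\C^{j_1,j_2,j}_{n_1,n_2,m}(h)\,
q^{j_1}_{n_1}(x_1)\,q^{j_2}_{n_2}(x_2)\,q^j_{-m}(y)\nonumber\\
&\qquad=c\,\bigl\langle x_2-x_1-h(j_1+j_2)\bigr\rangle_{j_1+j_2-j}\,
\bigl\langle y-x_2+h(1-j_2-j)\bigr\rangle_{j_2+j-j_1}\nonumber\\
&\qquad\qquad\times
\bigl\langle y-x_1+h(1+2j_2-j_1-j)\bigr\rangle_{j_1+j-j_2},
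\label{N2}
\end{align}
where
\[
c=\left(\frac{2j+1}
{(j_1+j_2+j+1)!\,(j_1+j_2-j)!\,(j_2+j-j_1)!\,(j_1+j-j_2)!}\right)^{1/2}.
\]
\end{coro}

The coefficient of $y^{2j}$ in~(\ref{N2}) gives the highest weight vector.
It is a multiple of the first of the three factors, and corresponds to the
product expression in~\cite{DKK}.

The values of $\Phi^\Ga$ are themselves Clebsch-Gordan coefficients, for
other bases. Let $f^j_r\in V^{(j)}$ be the polynomial with
$f^j_r(hr')=\delta_{r,r'}$ for $r,r'\in\{-j,\ldots,j\}$, and put
\[
g^j_s=\sum_m(-1)^{j-m}q^j_{-m}(hs)\,e^j_m,\qquad s=-j,\ldots,j.
\]
Both families are bases of $V^{(j)}$, because a polynomial of degree at
most $2j$ is determined by its values at $2j+1$ points. They depend only on
$j$ and $h$. The image of $g^j_s$ in $W$ is the polynomial
$\Phi^\Ga(x_1,\ldots,x_N,hs)$, so Lagrange interpolation gives the next
statement.

\begin{coro}\label{nosum}
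Use the bases $f^{j_a}_{r_a}$ in the factors of $W$, and the basis $g^j_s$
in $V^{(j)}$. Then the Clebsch-Gordan coefficients for a noncrossing diagram
are the products $\Phi^\Ga(hr_1,\ldots,hr_N,hs)$. For $N=2$ and the usual
coupling they equal
\begin{multline*}
c\,(2h)^{j_1+j_2+j}
\Bigl(\frac{r_2-r_1-j_1-j_2}2\Bigr)_{j_1+j_2-j}
\Bigl(\frac{s-r_2+1-j_2-j}2\Bigr)_{j_2+j-j_1}\\
\times\Bigl(\frac{s-r_1+1+2j_2-j_1-j}2\Bigr)_{j_1+j-j_2}.
\end{multline*}
\end{coro}

In these bases all vanishing coefficients can be read off directly.

\section{Examples and conclusion}

For $j_1=j_2=2$ and $j=3$, the right hand side of~(\ref{N2}) is
\[
\frac1{144\sqrt{10}}\,(x_2-x_1-4h)\,\langle y-x_2-4h\rangle_3\,
\langle y-x_1\rangle_3 .
\]
Applying $L^2_2\otimes L^2_0\otimes L^3_1$ gives
\[
\C^{2,2,3}_{2,0,-1}(h)
=\frac{-216\,h^3\,\al_{2,2}\,\al_{2,0}\,\al_{3,1}}{144\sqrt{10}}
=-\frac{18\,h^3}{\sqrt5},
\]
in agreement with the value computed in~\cite{VdJ}.

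For three spins $1/2$ coupled to $j=1/2$, the two noncrossing diagrams give
\[
(x_2-x_1-h)(y-x_3)\qquad\hbox{and}\qquad(x_3-x_2-h)(y-x_1).
\]
The crossing diagram gives their sum,
$(x_3-x_1)(y-x_2)-h(2y-x_1-x_3)$. This factorises only at $h=0$, as
Theorem~\ref{main}(c) requires.

Next take any $N$ and $j=J$, with the normalisation
$e^\tau_j=e^{j_1}_{j_1}\otimes\cdots\otimes e^{j_N}_{j_N}$. The only diagram
has $\ga_{a,N+1}=2j_a$. With $y_a=y+h(j_{>a}-j_{<a})$, where the sums run
over the indices $1,\ldots,N$, formula~(\ref{product}) gives
\[
\Phi^\tau=\Bigl((2j)!\prod_a(2j_a)!\Bigr)^{-1/2}
\prod_a\bigl\langle y_a-x_a+h(1-2j_a)\bigr\rangle_{2j_a}.
\]
The case $N=1$ reads
\[
\bigl\langle y-x+h(1-2j)\bigr\rangle_{2j}
=(2j)!\sum_n(-1)^{j-n}q^j_n(x)\,q^j_{-n}(y),
\]
and we use it to expand each factor. The result is
\begin{equation}
\C^\tau_{\bn,m}(h)=(-1)^{|\bn|-m}
\left(\frac{\prod_a(2j_a)!}{(2j)!}\right)^{1/2}
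L^j_{-m}\Bigl(\prod_aq^{j_a}_{-n_a}(y_a)\Bigr).
\label{stretch}
\end{equation}
Whatever the number of factors, this is a single sum of $2j+1$ products of
Krawtchouk polynomials.

If all $j_a=1/2$, these vectors are, up to normalisation, the $h$-Dicke
states studied in~\cite{BRS,MRS}. Put $k=m+N/2$, and define $\kappa_r$ by
$\sum_r\kappa_rt^r=(1-t)^k(1+t)^{N-k}$. Writing out~(\ref{L})
in~(\ref{stretch}), and using $\kappa_{N-r}=(-1)^k\kappa_r$, we find
\begin{equation}
e^\tau_m=\frac{2^{k-N}}{h^k}\left(\frac{(N-k)!}{N!\,k!}\right)^{1/2}
\sum_{r=0}^N\kappa_r\bigotimes_{a=1}^N
\Bigl(e^{1/2}_{-1/2}+h\bigl(a-r-\tfrac12\bigr)\,e^{1/2}_{1/2}\Bigr).
\end{equation}
So every $h$-Dicke state is a superposition of the same $N+1$ product
states.

To conclude, the factorised form of the classical theory survives the
Jordanian deformation once monomials are replaced by Krawtchouk polynomials
and powers by shifted factorials. The deformation moreover singles out the
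noncrossing basis among all bracket monomials. We do not claim that an
individual coefficient in the $e$-basis is a single hypergeometric term.
There, (\ref{extract}) still involves finite sums, and it is the bases of
Corollary~\ref{nosum} that remove them. It would be interesting to know
whether Jordanian algebras of higher rank have similar factorised
invariants.

\section*{Appendix}

We prove Lemmas~\ref{kraw} and~\ref{phi}.

For Lemma~\ref{kraw}, put $w=hu/2$. By~(\ref{K}), the operator $h\pa/2$ acts
on $K$ as multiplication by ${\rm artanh}\,w$. Therefore
\[
\frac2h\tanh\Bigl(\frac{h\pa}2\Bigr)K=uK,\qquad
\cosh^{2j}\Bigl(\frac{h\pa}2\Bigr)K=(1-w^2)^{-j}K.
\]
Since $K(0,u)=(1-w^2)^j$, the first two identities follow by comparing
powers of $u$. For the third, note that
$K(x\pm h,u)=\bigl(\frac{1+w}{1-w}\bigr)^{\pm1}K(x,u)$, and that logarithmic
differentiation gives
\[
(2j-2u\pa_u)K=\Bigl[\Bigl(j-\frac xh\Bigr)\frac{1+w}{1-w}
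+\Bigl(j+\frac xh\Bigr)\frac{1-w}{1+w}\Bigr]K .
\]
The coefficient of $u^{j-m}$ in this equation is the required identity.

For Lemma~\ref{phi}, logarithmic differentiation gives
\begin{align*}
\frac{(s\pa_s+\mu)\phi_{\mu,\nu}}{\phi_{\mu,\nu}}
&=\mu\,\frac{1-st}{1+st}+\nu\,\frac{2s(1-t)}{(1+s)(1+st)},\\
\frac{(t\pa_t+\nu)\phi_{\mu,\nu}}{\phi_{\mu,\nu}}
&=\nu\,\frac{1-st}{1+st}-\mu\,\frac{2t(1+s)}{(1-t)(1+st)}.
\end{align*}
On collecting the coefficients of $\mu$ and $\nu$, the first identity
reduces to
\begin{align*}
(1+t)(1-st)-2t(1-s)&=(1-t)(1+st),\\
(1-s)(1-st)+2s(1+t)&=(1+s)(1+st).
\end{align*}
After division by $\phi_{\mu,\nu}/(1+st)^2$, the second identity becomes
\[
s(1-t)^2+t(1+s)^2=(s+t)(1+st).
\]
All three are checked by expanding.

\begin{thebibliography}{99}
\bibitem{Ohn} Ch.~Ohn, Lett.\ Math.\ Phys.\ {\bf 25} (1992) 85.

\bibitem{Zakrzewski} S.~Zakrzewski, Lett.\ Math.\ Phys.\ {\bf 22} (1991)
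287.

\bibitem{ACC} B.~Abdesselam, A.~Chakrabarti and R.~Chakrabarti,
{\em Irreducible representations of Jordanian quantum algebra $\U$ via a
nonlinear map}, Mod.\ Phys.\ Lett.\ A {\bf 11} (1996) 2883; q-alg/9606014.

\bibitem{Aizawa} N.~Aizawa, {\em Irreducible decomposition for tensor
product representations of Jordanian quantum algebras}, q-alg/9701022.

\bibitem{VdJ} J.~Van der Jeugt, {\em Representations and Clebsch-Gordan
coefficients for the Jordanian quantum algebra $\U$}, q-alg/9703011.

\bibitem{VdJ2} J.~Van der Jeugt, {\em The Jordanian deformation of $su(2)$
and Clebsch-Gordan coefficients}, q-alg/9709005.

\bibitem{ACCS} B.~Abdesselam, A.~Chakrabarti, R.~Chakrabarti and J.~Segar,
{\em Maps and twists relating $U(sl(2))$ and the nonstandard $U_h(sl(2))$:
unified construction}, math/9807100.

\bibitem{KS} P.~P.~Kulish and A.~A.~Stolin, {\em Deformed Yangians and
integrable models}, Czech.\ J.\ Phys.\ {\bf 47} (1997) 1207.

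\bibitem{Aizawa2} N.~Aizawa, {\em Symplecton for $\U$ and representations of
$SL_h(2)$}, math/9907038.

\bibitem{DKK} S.~Derkachov, D.~Karakhanyan and R.~Kirschner, {\em Universal
$R$ operator with Jordanian deformation of conformal symmetry},
nlin/0310019.

\bibitem{BRS} A.~Ballesteros, J.~J.~Relancio and L.~Santamar\'{\i}a-Sanz,
{\em Non-standard quantum algebra ${\cal U}_h(sl(2,\mathbb R))$ and
$h$-Dicke states}, arXiv:2506.11686.

\bibitem{MRS} V.~Mariscal, J.~J.~Relancio and L.~Santamar\'{\i}a-Sanz,
{\em Quantum deformations of ${\cal U}(sl(2,\mathbb R))$. Part~I: Fidelity
and experimental benchmarking}, arXiv:2606.19462.

\bibitem{RTW} G.~Rumer, E.~Teller and H.~Weyl, {\em Eine f\"ur die
Valenztheorie geeignete Basis der bin\"aren Vektorinvarianten}, Nachr.\
Ges.\ Wiss.\ G\"ottingen, Math.-Phys.\ Kl.\ (1932) 499.

\bibitem{KR} J.~P.~S.~Kung and G.-C.~Rota, {\em The invariant theory of
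binary forms}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 10} (1984) 27.

\bibitem{FK} I.~B.~Frenkel and M.~G.~Khovanov, {\em Canonical bases in
tensor products and graphical calculus for $U_q(sl_2)$}, Duke Math.\ J.\
{\bf 87} (1997) 409.

\bibitem{PT} B.~Ponsot and J.~Teschner, {\em Clebsch-Gordan and
Racah-Wigner coefficients for a continuous series of representations of
${\cal U}_q(sl(2,\mathbb R))$}, Commun.\ Math.\ Phys.\ {\bf 224} (2001) 613.

\bibitem{KRS} P.~P.~Kulish, N.~Yu.~Reshetikhin and E.~K.~Sklyanin,
{\em Yang-Baxter equation and representation theory: I}, Lett.\ Math.\
Phys.\ {\bf 5} (1981) 393.

\bibitem{Edmonds} A.~R.~Edmonds, {\em Angular Momentum in Quantum
Mechanics}, Princeton University Press, 1957.
\end{thebibliography}
\end{document}
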